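\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The Hawaiian pants via normal forms]{A short proof of the Hawaiian pants theorem via normal forms in free products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brazas and Fischer constructed a space $\PP$ whose fundamental group does not inject into its first \v{C}ech homotopy group, although $\PP$ has many of the regularity properties of one-dimensional spaces. We give a short proof of their theorem, for the same space. Their embedding of $\pi_1(\PP)$ into an inverse limit of free monoids is read off from normal forms in free splittings of $\pi_1(\PP)$ itself. One identity for this embedding then yields both the strongly homotopically Hausdorff property and the discreteness of the graphs of the monodromies.
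\end{abstract}

\maketitle

\section{Introduction}

If the canonical homomorphism $\pi_1(X,x)\to\check{\pi}_1(X,x)$ to the first \v{C}ech homotopy group is injective, then $X$ is strongly homotopically Hausdorff and homotopically path Hausdorff \cite{FRVZ}, and $X$ has a simply connected generalized covering space \cite{FZ}. The Hawaiian Earring $\HH$ is the basic example. Its fundamental group is also locally free \cite{CF}, and it injects into the inverse limit $\mathcal M$ of the free monoids on $\{\ell_1^{\pm1},\dots,\ell_n^{\pm1}\}$, where the bonding maps delete the letters of highest index \cite{MM,DTW}.

Examples in \cite{FRVZ} show that neither of the two Hausdorff properties alone forces injectivity. Brazas and Fischer proved that injectivity can fail even when all of the above features, and several more, are present together. Their example is the \emph{Hawaiian pants} space $\PP$, with base point $p$. The space and the terms in the following statement are defined in the sections below.

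\begin{theorem}[Brazas--Fischer \cite{BF}]\label{main}
The canonical homomorphism $\pi_1(\PP,p)\to\check{\pi}_1(\PP,p)$ has nontrivial kernel. Nevertheless:
\begin{enumerate}
\item $\PP\setminus\{p\}$ is a $2$-manifold whose boundary is connected and non-compact;
\item $\PP$ is connected and locally path connected;
\item $\PP$ is strongly homotopically Hausdorff;
\item $\PP$ is homotopically path Hausdorff;
\item $\PP$ is $1$-UV$_0$;
\item $\PP$ has a simply connected generalized covering space, and every monodromy between its fibers, other than an identity map, has discrete graph;
\item there is a natural injective function $\chi:\pi_1(\PP,p)\to\mathcal M$;
\item $\pi_1(\PP,p)$ is locally free.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in \cite{BF}. Most of its work goes into (3), (4), (6) and (7). There, $\chi$ is assembled from stabilized word sequences in a doubly indexed system of monoids, and must be shown to be well defined on a direct limit. Property (4) is derived from this system. Properties (3) and (6) each receive a separate argument, based on reduced paths in one-dimensional spaces and a cancellation lemma from \cite{BFtest}.

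We replace this machinery with the normal form theorem for free products. For every $n$, the group $\pi_1(\PP,p)$ splits as $F_{2n}\ast Q_n$ with $F_{2n}$ free of rank $2n$. We define $\chi_n(g)$ by erasing the syllables that belong to $Q_n$ from the normal form of $g$, so there are no choices and nothing to stabilize. Properties (3) and (6) then come from the identity
\[
\chi_n(cqc^{-1})=\chi_n(c)\,\chi_n(c^{-1})\qquad(1\neq q\in Q_n),
\]
which can be seen by inspection. Property (4) needs no words at all, because it passes to $\PP$ from an exhaustion by $\pi_1$-injective open sets.

The space $\PP$, its deformation retractions and collar neighborhoods, the direct limit description of its fundamental group, and the function $\chi$ (Remark~\ref{same}) are due to \cite{BF}. So is the observation that the pants relation acts injectively on words. Our arguments for (1), (2), (5) and (8) are essentially theirs. The contribution here is the direct definition of $\chi$ and the resulting proofs of (3), (4), (6) and (7). No result of \cite{BF} is assumed. Beyond textbook material we quote only Theorems~\ref{earring} and~\ref{cover}, both of which \cite{BF} also uses.

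Section~\ref{sec:space} describes $\PP$, proves the key substitution lemma (Lemma~\ref{subst}), and settles (1), (2) and (8). Section~\ref{sec:kernel} treats the kernel and Section~\ref{sec:monoids} treats (7). Sections~\ref{sec:SHH}--\ref{sec:DMP} prove (3)--(6), in that order.

\section{The space $\PP$ and its free splittings}\label{sec:space}

Write $\HH=\bigcup_{n\geqslant1}C_n$, where $C_n$ is the planar circle with center $(1/n,0)$ and radius $1/n$. Let $p$ be the origin, and let $\ell_n$ be a loop at $p$ that runs once around $C_n$. For each $n\geqslant1$ take a \emph{pair of pants} $P_n$, that is, a planar disk with two holes, and orient its three boundary circles clockwise. Let $f_n:\partial P_n\to\HH$ wrap the outer circle along $\ell_n$ and the inner circles along $\ell_{2n}$ and $\ell_{2n+1}$. Then $\PP$ is the adjunction space obtained by attaching all $P_n$ to $\HH$ along the maps $f_n$. We use the same name for a subset of $P_n$ and its image in $\PP$.

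Each boundary circle of $P_n$ has one point over $p$. Join the outer one to the two inner ones by arcs through the interior of $P_n$ that share only their initial point. In $\PP$ these arcs become loops $a_n$ and $b_n$. Cutting $P_n$ along them leaves a disk, and for suitably placed arcs this disk gives the relation
\begin{equation}\label{rel}
\ell_n=a_n\,\ell_{2n}\,a_n^{-1}\;b_n\,\ell_{2n+1}\,b_n^{-1}.
\end{equation}
Here and below, $\ell_n,a_n,b_n$ also denote homotopy classes, fundamental groups are based at $p$, and deformation retractions are strong. For $n\geqslant0$ put
\[
\HH_n=\bigcup_{i>n}C_i,\qquad \PP_n=\HH_n\cup\bigcup_{i>n}P_i,\qquad S_n=\{a_1,b_1,\dots,a_n,b_n\},
\]
and let $B_n$ be the bouquet of circles traced by the loops in $S_n$. Every neighborhood of $p$ contains some $\HH_n$.

\begin{lemma}\label{top}
\leavevmode
\begin{itemize}
\item[(a)] $\PP_{n-1}$ deformation retracts onto the union of $\PP_n$ with the loops $a_n$ and $b_n$.
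\item[(b)] $\PP$ is a union of open sets $O_0\subseteq O_1\subseteq\cdots$ such that $O_n$ contains $P_1,\dots,P_n$ and deformation retracts onto $B_n\vee\HH_n$.
\item[(c)] Every open set $U\supseteq\HH_n$ contains an open set $V\supseteq\HH_n$ that deformation retracts onto $\HH_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Deform $P_n$ onto the union of its two arcs and its two inner circles. The only boundary points that move are those glued to $C_n\setminus\{p\}$, and no $P_i$ with $i>n$ is glued there. So the deformation extends to $\PP_{n-1}$ by the identity.

(b) Fix an open collar $\partial P_i\times[0,1)$ in each $P_i$. Let $O_n$ consist of $\HH$, the pants $P_1,\dots,P_n$, and the collars of all the other pants. Shrink those collars onto $\HH$, and then apply the deformations from (a) to $P_1,\dots,P_n$ in turn.

(c) Let $W\subseteq\HH$ be the union of $\HH_n$ with short open arcs around $p$ in $C_1,\dots,C_n$, chosen so that $\overline W\subseteq U$. By compactness, there are $\epsilon_i\in(0,1)$ such that $f_i^{-1}(\overline W)\times[0,\epsilon_i)$ lies in $U$. The set
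\[
V=W\cup\bigcup_{i\geqslant1}\bigl(f_i^{-1}(W)\times[0,\epsilon_i)\bigr)
\]
is open. It deformation retracts along the collar lines onto $W$, and from there onto $\HH_n$.

All of these homotopies are continuous because the product of a quotient map with the identity of $[0,1]$ is a quotient map.
\end{proof}

\begin{proposition}\label{manifold}
$\PP\setminus\{p\}$ is a $2$-manifold with boundary homeomorphic to $\mathbb R$, and $\PP$ is connected and locally path connected.
\end{proposition}

\begin{proof}
The space $\HH\setminus\{p\}$ is the topological sum of the open arcs $C_n\setminus\{p\}$. For $n\geqslant2$ exactly two boundary circles are glued to $C_n$, one from $P_n$ and one from $P_{\lfloor n/2\rfloor}$, while just one is glued to $C_1$. Hence $\PP\setminus\{p\}$ is a $2$-manifold with boundary $C_1\setminus\{p\}$. Every point of $\PP$ can be joined to $p$ by a path, and Lemma~\ref{top}(c) gives local path connectedness at $p$.
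\end{proof}

Put
\[
G=\pi_1(\PP),\qquad Q_n=\pi_1(\PP_n),\qquad G_n=\pi_1(O_n),\qquad H_n=\pi_1(\HH_n),
\]
and write $F(T)$ for the free group on a set $T$. Wedging a circle onto \emph{any} path-connected space adds a free factor $\mathbb Z$ to its fundamental group. (Put the circle at the end of a stick, and apply van Kampen's theorem to two open sets that overlap in the interior of the stick.) So Lemma~\ref{top} gives the following splittings, all induced by inclusions:
\begin{gather}
Q_{n-1}=F(a_n,b_n)\ast Q_n,\qquad\text{and hence}\qquad G=F(S_n)\ast Q_n;\label{splitG}\\
G_n=F(T_{n,m})\ast H_m,\qquad\text{where }m\geqslant n\text{ and }T_{n,m}=S_n\cup\{\ell_{n+1},\dots,\ell_m\}.\label{splitGn}
\end{gather}

We need two classical facts about the Hawaiian Earring.

\begin{theorem}[\cite{CF,MM}; see also \cite{CC,dS}]\label{earring}
The group $\pi_1(\HH)$ is locally free, that is, its finitely generated subgroups are free. Any two distinct elements of $\pi_1(\HH)$ have, for all large $m$, distinct images under the retraction $\HH\to C_1\cup\dots\cup C_m$ that collapses $\HH_m$.
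\end{theorem}

Since $B_n\vee\HH_n$ is homeomorphic to $\HH$, this theorem applies to $G_n$. Retracting $O_n$ onto $B_n\vee\HH_n$ and collapsing $\HH_m$ gives a map $r_{n,m}$ from $O_n$ to a finite bouquet of circles. This map induces the projection $G_n\to F(T_{n,m})$ in \eqref{splitGn}. Thus, for fixed $n$, \emph{these projections separate the elements of $G_n$}.

\begin{definition}[Trace]
Let $T$ be a set and $K$ a group. By the normal form theorem for free products \cite[\S IV.1]{LS}, each $g\in F(T)\ast K$ has a unique expression
\[
g=k_0\,x_1\,k_1\,x_2\cdots x_s\,k_s\qquad(s\geqslant0)
\]
with \emph{letters} $x_j\in T^{\pm1}$ and \emph{coefficients} $k_j\in K$, subject to the condition that $k_j\neq1$ whenever $x_{j+1}=x_j^{-1}$. We call this the \emph{normal form} of $g$. The \emph{trace} of $g$ is the possibly unreduced word $x_1x_2\cdots x_s$ in the free monoid $M(T)$ on $T^{\pm1}$.
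\end{definition}

The trace of $g$ is empty exactly when $g\in K$. Multiplying out the trace gives the projection of $g$ to $F(T)$.

\begin{lemma}[Substitution]\label{subst}
Let $1\leqslant n\leqslant m$. The homomorphism
\[
G_{n-1}=F(T_{n-1,m})\ast H_m\longrightarrow F(T_{n,m})\ast H_m=G_n
\]
induced by inclusion is injective, and it sends elements with different traces to elements with different traces.
\end{lemma}

\begin{proof}
The homomorphism fixes $H_m$ and all letters except $\ell_n^{\pm1}$. By \eqref{rel}, it replaces these two letters by the blocks
\[
\ell_n\mapsto a_n\,\ell_{2n}\,a_n^{-1}b_n\,\ell_{2n+1}\,b_n^{-1},\qquad
\ell_n^{-1}\mapsto b_n\,\ell_{2n+1}^{-1}\,b_n^{-1}a_n\,\ell_{2n}^{-1}\,a_n^{-1}.
\]
Each of $\ell_{2n}$ and $\ell_{2n+1}$ is either a letter or a nontrivial element of $H_m$, so both blocks are normal forms.

Make this replacement in a normal form, in which $a_n^{\pm1}$ and $b_n^{\pm1}$ do not yet occur. Outside the blocks, a new pair of consecutive, mutually inverse letters can arise only where two blocks meet: $b_n^{-1},b_n$ from $\ell_n,\ell_n^{-1}$, or $a_n^{-1},a_n$ from $\ell_n^{-1},\ell_n$. In both cases the coefficient between them is nontrivial. So the result is again a normal form.

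The new trace is therefore obtained from the old one letter by letter. Different letters become nonempty words with different initial letters, so the old trace can be recovered by reading the new one from left to right. This proves the second claim. In particular, an element of the kernel has empty trace. It then lies in $H_m$, where the homomorphism is the identity.
\end{proof}

\begin{proposition}\label{union}
Each homomorphism $G_n\to G$ is injective, $G$ is the increasing union of their images, and $G$ is locally free.
\end{proposition}

\begin{proof}
By compactness, every loop and every homotopy of loops lies in some $O_n$. Hence $G$ is the direct limit of the $G_n$, and the bonding maps are injective by Lemma~\ref{subst}. A finitely generated subgroup of $G$ lies in some $G_n\cong\pi_1(\HH)$, so it is free.
\end{proof}

From now on we regard $H_n$, $G_n$ and $Q_n$ as subgroups of $G$. Note that $H_n\leqslant Q_n$.

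\section{The kernel of the \v{C}ech homomorphism}\label{sec:kernel}

The group $\check{\pi}_1(X,x)$ is an inverse limit of fundamental groups of pointed polyhedra. The coordinates of the canonical homomorphism $\pi_1(X,x)\to\check{\pi}_1(X,x)$ are induced by pointed maps from $X$ to these polyhedra \cite{MS}. The next argument follows the proof of \cite[Proposition~3.8]{BF}.

\begin{theorem}\label{kernel}
The kernel of $G\to\check{\pi}_1(\PP,p)$ contains the nontrivial element $\ell_1$.
\end{theorem}

\begin{proof}
We have $\ell_1\neq1$ because $G_0=\pi_1(\HH)$ injects into $G$. Let $f$ be a map from $\PP$ to a polyhedron. Since $f(p)$ has a simply connected neighborhood, $f_\#(\ell_n)=1$ for all large $n$. Downward induction using \eqref{rel} gives $f_\#(\ell_n)=1$ for every $n$.
\end{proof}

\section{An embedding into a limit of free monoids}\label{sec:monoids}

Let $M(S_n)\to M(S_{n-1})$ be the map that deletes $a_n^{\pm1}$ and $b_n^{\pm1}$. After renaming $a_i,b_i$ as $\ell_{2i-1},\ell_{2i}$, these monoids are the even-indexed terms of the inverse system defining $\mathcal M$. Hence $\varprojlim M(S_n)=\mathcal M$.

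\begin{definition}
For $g\in G$, let $\chi_n(g)\in M(S_n)$ be the trace of $g$ in the splitting $G=F(S_n)\ast Q_n$.
\end{definition}

\begin{theorem}\label{inj}
The functions $\chi_n$ define an injection $\chi=(\chi_n)_{n\geqslant1}:G\to\mathcal M$.
\end{theorem}

\begin{proof}
Take the normal form of $g$ in $F(S_{n-1})\ast Q_{n-1}$, and replace each coefficient by its own normal form in $F(a_n,b_n)\ast Q_n$. The result is the normal form of $g$ in $F(S_n)\ast Q_n$. So deleting $a_n^{\pm1}$ and $b_n^{\pm1}$ from $\chi_n(g)$ leaves $\chi_{n-1}(g)$, and $\chi$ takes values in $\mathcal M$.

Let $g\neq h$, and choose $n$ with $g,h\in G_n$. By Theorem~\ref{earring}, $g$ and $h$ have different projections to $F(T_{n,m})$ for some $m>n$. Hence they have different traces in $F(T_{n,m})\ast H_m$. Applying Lemma~\ref{subst} $m-n$ times, we find that they have different traces in $G_m=F(S_m)\ast H_m$. Since $H_m\leqslant Q_m$, these traces are $\chi_m(g)$ and $\chi_m(h)$.
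\end{proof}

The following lemma refines the familiar fact that free factors are malnormal.

\begin{lemma}\label{conj}
If $c\in G$ and $1\neq q\in Q_n$, then $\chi_n(cqc^{-1})=\chi_n(c)\,\chi_n(c^{-1})$.
\end{lemma}

\begin{proof}
If $k_0x_1\cdots x_sk_s$ is the normal form of $c$, then
\[
k_0x_1\cdots x_s\,(k_sqk_s^{-1})\,x_s^{-1}\cdots x_1^{-1}k_0^{-1}
\]
is the normal form of $cqc^{-1}$, because its middle coefficient is nontrivial.
\end{proof}

\begin{remark}\label{same}
Our $\chi$ is the function of \cite[Theorem~5.3]{BF}, where $a_i,b_i$ are called $\rho_{i,1},\rho_{i,2}$. For $g\in G_n$, the $n$th coordinate of that function is obtained by projecting $g$ to a reduced word in $F(T_{n,m})$, with $m$ large, and deleting all letters $\ell_i^{\pm1}$. For large $m$, every nontrivial coefficient of $g\in F(S_n)\ast H_n$ survives the projection. Then no letter of $S_n^{\pm1}$ cancels, and the outcome is $\chi_n(g)$. The two sequences thus agree for all large $n$, and hence for all $n$.
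\end{remark}

\section{$\PP$ is strongly homotopically Hausdorff}\label{sec:SHH}

\begin{definition}[\cite{CMRZZ}]
A space $X$ is \emph{strongly homotopically Hausdorff} if there is no point $x\in X$ for which some essential loop can be freely homotoped into every neighborhood of $x$.
\end{definition}

\begin{theorem}\label{SHH}
The space $\PP$ is strongly homotopically Hausdorff.
\end{theorem}

\begin{proof}
Points other than $p$ have simply connected neighborhoods. Suppose that a loop representing $1\neq g\in G$ can be freely homotoped into every neighborhood of $p$. By Lemma~\ref{top}(c), for each $n$ we can write $g=c_nq_nc_n^{-1}$ with $1\neq q_n\in H_n\leqslant Q_n$. Lemma~\ref{conj}, applied to $q_n$ and to $q_n^{-1}$, gives $\chi_n(g)=\chi_n(g^{-1})$. Hence $g=g^{-1}$ by Theorem~\ref{inj}. This is impossible, since a locally free group has no torsion.
\end{proof}

\section{$\PP$ is homotopically path Hausdorff}\label{sec:HPH}

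\begin{definition}[\cite{FRVZ}]
A space $X$ is \emph{homotopically path Hausdorff} if the following holds whenever two paths $\alpha,\beta$ have the same endpoints but are not path homotopic. There are a partition $0=t_0<\dots<t_N=1$ and open sets $U_i\supseteq\alpha([t_{i-1},t_i])$ such that no path $\gamma$ satisfying
\begin{equation}\label{close}
\gamma(t_i)=\alpha(t_i)\quad(0\leqslant i\leqslant N),\qquad \gamma([t_{i-1},t_i])\subseteq U_i\quad(1\leqslant i\leqslant N)
\end{equation}
is path homotopic to $\beta$.
\end{definition}

We write $\alpha\cdot\beta$ for concatenation and $\beta^-$ for the reverse of $\beta$.

\begin{theorem}\label{HPH}
The space $\PP$ is homotopically path Hausdorff.
\end{theorem}

\begin{proof}
Given such $\alpha$ and $\beta$, choose $n$ so that both lie in $O_n$. The loop $\alpha\cdot\beta^-$ is essential in $O_n$. By Theorem~\ref{earring}, it stays essential under one of the maps $r=r_{n,m}$ to a finite bouquet. Choose a partition such that each $r\alpha([t_{i-1},t_i])$ lies in a simply connected open subset $W_i$ of the bouquet. Put $U_i=r^{-1}(W_i)$. This set is open in $O_n$, and hence in $\PP$.

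If $\gamma$ satisfies \eqref{close}, then $\gamma$ lies in $O_n$, and $r\gamma$ is path homotopic to $r\alpha$, one subinterval at a time. So $\gamma\cdot\beta^-$ is essential in $O_n$. By Proposition~\ref{union}, it is essential in $\PP$.
\end{proof}

\section{$\PP$ is $1$-UV$_0$}\label{sec:UV}

\begin{definition}[\cite{CMRZZ}]
A space $X$ is \emph{$1$-UV$_0$} if every neighborhood $U$ of every point $x$ contains an open set $V\ni x$ such that each loop in $V$ that contracts in $X$ also contracts in $U$.
\end{definition}

\begin{theorem}\label{UV}
The space $\PP$ is $1$-UV$_0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{manifold}, only $x=p$ needs attention. By Lemma~\ref{top}(c), any neighborhood of $p$ contains an open set $V$ that deformation retracts onto some $\HH_n$. Since $\pi_1(V)=H_n$ injects into $G$, a loop in $V$ that contracts in $\PP$ contracts in $V$.
\end{proof}

\section{The generalized covering and its monodromies}\label{sec:DMP}

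Let $X$ be path connected, with base point $x_0$. Let $\widetilde X$ be the set of path homotopy classes of paths starting at $x_0$, topologized by the basic open sets
\[
\langle\alpha,U\rangle=\{[\alpha\cdot\delta]\mid \delta\text{ a path in }U\text{ starting at }\alpha(1)\},
\]
where $U$ is an open neighborhood of $\alpha(1)$. This space is connected and locally path connected. Let $e:\widetilde X\to X$ be the endpoint projection.

\begin{theorem}[{\cite[\S5]{FRVZ}, \cite{FZ}}]\label{cover}
If $X$ is homotopically path Hausdorff, then $\widetilde X$ is simply connected and $e$ is a generalized covering projection. That is, for every $\widetilde x\in\widetilde X$, every pointed map from a connected, locally path connected, simply connected space to $(X,e(\widetilde x))$ lifts uniquely to a pointed map into $(\widetilde X,\widetilde x)$.
\end{theorem}

By Theorem~\ref{HPH}, this applies to $\PP$.

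\begin{definition}[\cite{BF}]
The \emph{monodromy} along a path $\beta$ from $x$ to $y$ is the bijection $\Phi_\beta:e^{-1}(x)\to e^{-1}(y)$ given by $[\alpha]\mapsto[\alpha\cdot\beta]$. The space $X$ has the \emph{discrete monodromy property} if each $\Phi_\beta$ either is an identity map or has a discrete graph in $e^{-1}(x)\times e^{-1}(y)$.
\end{definition}

\begin{theorem}\label{DMP}
The space $\PP$ has the discrete monodromy property.
\end{theorem}

\begin{proof}
Let $\beta$ be a path from $x$ to $y$. If $\beta$ is a null-homotopic loop, then $\Phi_\beta$ is the identity, so assume that it is not. We claim that there are open sets $U\ni x$ and $V\ni y$ such that, for loops $\delta$ in $U$ at $x$ and $\tau$ in $V$ at $y$,
\begin{equation}\label{sep}
[\delta]=[\beta\cdot\tau\cdot\beta^-]\quad\Longrightarrow\quad[\delta]=1.
\end{equation}
If $x\neq p$ or $y\neq p$, take the corresponding neighborhood to be simply connected. Otherwise $c=[\beta]$ is a nontrivial element of $G$, and by Theorem~\ref{inj} some $\chi_n(c)$ is nonempty. By Lemma~\ref{top}(c), we may choose $U=V$ to deformation retract onto $\HH_n$. Then $[\delta],[\tau]\in Q_n$. If $[\tau]\neq1$, Lemma~\ref{conj} shows that $\chi_n(c[\tau]c^{-1})$ is nonempty, whereas $\chi_n([\delta])$ is empty. This proves \eqref{sep}.

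Now fix $[\alpha]\in e^{-1}(x)$. Any point of the graph of $\Phi_\beta$ in $\langle\alpha,U\rangle\times\langle\alpha\cdot\beta,V\rangle$ has the form $([\alpha\cdot\delta],[\alpha\cdot\delta\cdot\beta])$, where $[\alpha\cdot\delta\cdot\beta]=[\alpha\cdot\beta\cdot\tau]$ for loops $\delta$ and $\tau$ as above. By \eqref{sep}, $[\delta]=1$. So $([\alpha],[\alpha\cdot\beta])$ is isolated in the graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The kernel is nontrivial by Theorem~\ref{kernel}. Proposition~\ref{manifold} gives (1) and (2). Theorems~\ref{SHH}, \ref{HPH} and~\ref{UV} give (3), (4) and (5). Theorems~\ref{cover} and~\ref{DMP} give (6), Theorem~\ref{inj} gives (7), and Proposition~\ref{union} gives (8).
\end{proof}

\end{document}
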